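\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ep}{\varepsilon}
\newcommand{\barH}{\overline H}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\BUC}{BUC}

\begin{document}

\title[Optimal moments for viscous Hamilton-Jacobi equations]{Optimal moment conditions for the stochastic homogenization of viscous Hamilton-Jacobi equations}
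\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which moments of the coercivity constants guarantee almost sure homogenization of convex, possibly degenerate viscous Hamilton-Jacobi equations in stationary ergodic media. The order of the moment which Armstrong and Tran require on account of the diffusion can be halved and, in dimensions $d\ge2$, cannot be lowered further. Whether the critical moment itself suffices depends on the growth exponent $q$ of the Hamiltonian: it does if $q<2+\frac1{d-1}$, and it does not if $q>2+\frac1{d-1}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and overview of the results}

This paper concerns the limit $\ep\to0$ in
\begin{equation}\label{e.HJ}
u^\ep_t-\ep\tr\left(A\left(\frac x\ep\right)D^2u^\ep\right)+H\left(Du^\ep,\frac x\ep\right)=0\quad\mbox{in }\Rd\times(0,\infty),\qquad u^\ep(\cdot,0)=g.
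\end{equation}
The coefficients are stationary and ergodic, the matrix $A\ge0$ may degenerate, and $H$ is convex in its first variable. The Hamiltonian need not be uniformly coercive. We only have
\begin{equation}\label{e.coer}
H(p,y)\ge a|p|^q-M\qquad\mbox{for all }p\in\Rd,\ y\in B_1,
\end{equation}
where $q>1$, and $0<a\le1$ and $M\ge1$ are random variables. We ask how heavy the tails of
\[
K:=(M/a)^{1/q}\qquad\mbox{and}\qquad N:=a^{-1/(q-1)}
\]
may be if $u^\ep$ is to converge, almost surely and locally uniformly, to the solution of a deterministic problem
\begin{equation}\label{e.hom}
u_t+\barH(Du)=0\quad\mbox{in }\Rd\times(0,\infty),\qquad u(\cdot,0)=g.
\end{equation}
Informally, $K$ is the slope at which $a|p|^q$ overtakes $M$, and $N$ is the slope at which it overtakes the diffusion on the unit scale.

For uniformly coercive Hamiltonians, homogenization is due to Souganidis~\cite{S} and Rezakhanlou and Tarver~\cite{RT} when $A=0$, and to Lions and Souganidis~\cite{LS1} and Kosygina, Rezakhanlou and Varadhan~\cite{KRV} in the viscous case. Armstrong and Souganidis~\cite{AS} allowed unbounded potentials in mixing environments. The closest result to ours is the theorem of Armstrong and Tran~\cite{AT1}, which needs no mixing and assumes
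\begin{equation}\label{e.AT}
\E\left[K^\alpha+N^{2\alpha}\right]<\infty\qquad\mbox{for some }\alpha>d,
\end{equation}
where $M$ must also bound the Lipschitz constant of $H$ in $y$. They expected the restriction $\alpha>d$ to be optimal. For Brownian motion in a potential, Boivin and L\^e~\cite{BL} proved the related large deviations principle with no regularity of the potential, under a Lorentz space condition and a spectral hypothesis. A different kind of degeneracy, that of percolation clusters, is studied by Bazaes, Mielke and Mukherjee~\cite{BMM}.

We show that the critical exponent is $d$ for both $K$ and $N$, and that no moment of the Lipschitz constant is needed. At the critical exponent the two variables behave differently. For $d\ge2$, a $d$th moment of $K$ is never enough. A $d$th moment of $N$ is enough if $q$ is smaller than
\[
q_*:=2+\frac1{d-1},
\]
and is not enough if $q$ is larger. The counterexamples are convex, in contrast to those of~\cite{Z,FFZ,J}, and work by a different mechanism.

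Here is the informal reason for the threshold $q_*$. Suppose that a subsolution sustains a slope $G\gg K$ across a ball of radius $s$. We prove that $N\gtrsim Gs^{1/(q-1)}$ in at least $cs$ unit cells, which is the number needed to form a curve. These cells contribute $G^ds^{1+d/(q-1)}$ to the integral of $N^d$. This is much larger than the integral $G^ds^d$ of the $d$th power of the slope exactly when $q<q_*$. For $q>q_*$, we construct a diffusion along a hierarchy of line segments which sustains a slope $G$ over arbitrarily large distances, while the mean of $N^d$ stays of order $G^d$.

\subsection{Hypotheses and main results}

We use the class of equations of~\cite{AT1}. Fix $q>1$, $n\in\mathbb N$, $\Lambda_1\ge1$ and $\Lambda_2\ge0$. Let $\Omega$ be the set of pairs $\omega=(\sigma,H)$ with the following properties. The map $\sigma:\Rd\to\R^{n\times d}$ is bounded by $\Lambda_2$ and is $\Lambda_2$--Lipschitz, and $A:=\frac12\sigma^t\sigma$. The function $H(\cdot,y)$ is convex, and
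\[
H(p,y)\le\Lambda_1(|p|^q+1),\qquad |H(p,y)-H(\hat p,y)|\le\Lambda_1(|p|+|\hat p|+1)^{q-1}|p-\hat p|.
\]
Finally, for each $R>0$ there are $a_R,M_R>0$, depending on $H$, such that for $y,z\in B_R$,
\begin{equation}\label{e.loc}
H(p,y)\ge a_R|p|^q-M_R,\qquad |H(p,y)-H(p,z)|\le(\Lambda_1|p|^q+M_R)|y-z|.
\end{equation}
We give $\Omega$ the $\sigma$--algebra generated by point evaluations and write $\tau_y$ for the translations of the coefficients. The environment is a probability measure $\P$ on $\Omega$ which is invariant and ergodic under $\{\tau_y\}_{y\in\Rd}$. We complete the $\sigma$--algebra with respect to $\P$.

Let $a\in(0,1]$ and $M\ge1$ be any random variables satisfying~\eqref{e.coer}, and define $K$ and $N$ as above. If $\Lambda_2=0$ we put $N:=0$ instead, also in~\eqref{e.AT}. If $d=1$ we put $q_*:=\infty$. A random variable $X\ge0$ belongs to the Lorentz space $L^{d,1}$ if
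\[
\int_0^\infty\P[X>t]^{1/d}\,dt<\infty.
\]
We have $L^\alpha\subseteq L^{d,1}\subseteq L^d$ for every $\alpha>d$.

Let $g\in\BUC(\Rd)$, the space of bounded, uniformly continuous functions. We call an upper semicontinuous subsolution $w$ of the equation in~\eqref{e.HJ} \emph{admissible} if $w(\cdot,0)\le g$ and $w_+=o(|x|)$ as $|x|\to\infty$, locally uniformly in $t\ge0$. Following~\cite{AT1}, we let $u^\ep$ be the supremum of the admissible subsolutions.

\begin{thm}\label{t.main}
Assume one of the following:
\begin{enumerate}
\item[(A)] $K\in L^{d,1}$ and $N\in L^{d,1}$;
\item[(B)] $q<q_*$, $K\in L^\alpha$ for some $\alpha>d$, and $N\in L^d$.
\end{enumerate}
Then there is a convex $\barH:\Rd\to\R$, with $c|p|^q-C\le\barH(p)\le\Lambda_1(|p|^q+1)$ for some $c,C>0$, such that the following holds with probability one. For every $g\in\BUC(\Rd)$ and $\ep\in(0,1]$, the function $u^\ep$ is the unique continuous solution of~\eqref{e.HJ} which is $o(|x|)$ locally uniformly in $t$. As $\ep\to0$, it converges locally uniformly in $\Rd\times[0,\infty)$ to the solution of~\eqref{e.hom}.
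\end{thm}

We say that \emph{homogenization fails} if, with probability one, the functions $u^\ep$ with $g=0$ do not converge locally uniformly to any continuous function.

\begin{thm}\label{t.counter}
Let $d\ge2$ and $n=d$, and let $\Lambda_1,\Lambda_2$ be large enough, depending on $d$ and $q$. In each of the following cases there is a stationary ergodic environment with the stated properties for which homogenization fails.
\begin{enumerate}
\item[(i)] For any $q>1$ and any random variable $T\ge2$ with $\E[T^d]=\infty$: $M$ is constant and $\P[N>t]\le\P[CT>t]$ for all $t$.
\item[(ii)] For any $q>1$: $\sigma=0$, $a=1$ and $\P[K>t]\le C(t\log t)^{-d}$ for $t\ge2$.
\item[(iii)] For any $q>q_*$: $M$ is constant and $\P[N>t]\le C(t\log t)^{-d}$ for $t\ge2$.
\end{enumerate}
In each case $M$ can also serve as the constant $M_1$ in~\eqref{e.loc}.
\end{thm}

A variable with the tail in (ii) or (iii) lies in $L^d$, and indeed in every Lorentz space $L^{d,r}$ with $r>1$. In particular, (ii) confirms for $d\ge2$ the expectation of~\cite{AT1} that $\alpha=d$ is not allowed in~\eqref{e.AT}.

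The two theorems give the range of admissible moments. Since $N\le K^{q/(q-1)}$, the restriction on $\beta$ in the next statement costs no generality.

\begin{cor}\label{c.range}
Let $d\ge2$, $\alpha>0$ and $\beta\ge\alpha(q-1)/q$, with $(q,\beta)\ne(q_*,d)$. The condition $\E[K^\alpha+N^\beta]<\infty$ implies the conclusion of Theorem~\ref{t.main}, for all $n,\Lambda_1,\Lambda_2$ and $\P$, if and only if
\[
\alpha>d\qquad\mbox{and}\qquad\big(\beta>d,\quad\mbox{or}\quad\beta=d\ \mbox{and}\ q<q_*\big).
\]
\end{cor}

\begin{proof}
Sufficiency is Theorem~\ref{t.main}. If $\alpha\le d$, use Theorem~\ref{t.counter}(ii). When $M$ is constant and $\Lambda_2>0$, we have $K^\alpha\le CN^\beta$. So we may use (i) with $\P[T>t]=(2/t)^d$ if $\beta<d$, and (iii) if $\beta=d$ and $q>q_*$.
\end{proof}

We do not settle the single case $(q,\beta)=(q_*,d)$, and we make no claim of optimality in dimension one.

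\begin{exam}
Suppose that $q=2$, $\Lambda_2>0$ and $M$ is bounded, as for $H(p,y)=a(y)|p|^2-V(y)$ with bounded $V$. Condition~\eqref{e.AT} asks for a moment of $1/a$ of order greater than $2d$. Since $2<q_*$, Theorem~\ref{t.main} asks only for $\E[a^{-d}]<\infty$. By Theorem~\ref{t.counter}(i), if $d\ge2$ then no bound on the tail of $1/a$ which allows this moment to be infinite suffices in the class $\Omega$.
\end{exam}

Several ingredients of the proofs come from elsewhere. The space $L^{d,1}$ is the known optimal class in the ergodic theorem for cocycles and appears in stationary first-passage percolation; see Boivin~\cite{Bo}, Boivin and Derriennic~\cite{BD} and Bj\"orklund~\cite{Bj}. Step~1 of the proof of Proposition~\ref{p.equi} and Theorem~\ref{t.counter}(ii) adapt these facts. Barriers which blow up at the boundary go back to Lasry and Lions~\cite{LL}, and doubling of variables for regularity estimates in this setting is used in~\cite{CLP,AT2}. For $q>2$, a unit-scale oscillation bound by $K+N$ is already in~\cite[Lemma~3.2]{AT2}. Subcorrectors were obtained as weak limits by Lions and Souganidis~\cite{LS2}, and limits in law were used to build correctors by Cardaliaguet and Souganidis~\cite{CS}. The main new steps here are Lemmas~\ref{l.barrier}, \ref{l.harnack} and~\ref{l.network} and the traps of Section~\ref{ss.traps}.

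\subsection{Conventions on viscosity solutions}

Differential inequalities are meant in the viscosity sense~\cite{CIL}. We write
\[
F^\ep[w]:=-\ep\tr\left(A\left(\tfrac x\ep\right)D^2w\right)+H\left(Dw,\tfrac x\ep\right),\qquad F:=F^1,\qquad\gamma:=\frac1{q-1}.
\]
We quote two sets of deterministic facts, valid for every $\omega\in\Omega$.

\smallskip

\emph{Comparison}~\cite[Theorems 2.2 and 2.3]{AT2}. Let $O\subseteq\Rd$ be open, and let $u$ and $-v$ be upper semicontinuous up to the boundary. If $O$ is bounded and $F^\ep[u]\le\mu<\mu'\le F^\ep[v]$ in $O$, then $\sup_O(u-v)\le\sup_{\partial O}(u-v)$. If $u$ is a subsolution and $v$ a supersolution of the equation in~\eqref{e.HJ} in $O\times(0,T)$, $u\le v$ on the parabolic boundary, and $u_+$ and $v_-$ are $o(|x|)$ uniformly in $t$, then $u\le v$.

\smallskip

\emph{The approximate cell problem} (\cite[Theorems 3.1 and 6.1]{AT2} and~\cite[Section 4.1]{AT1}). For $p\in\Rd$ and $\ep\in(0,1]$, the maximal subsolution $v^\ep(\cdot,p)$ of
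\begin{equation}\label{e.cell}
\ep v+F[p\cdot y+v]=0\quad\mbox{in }\Rd
\end{equation}
is a locally Lipschitz solution. It is a stationary random field and is concave in $p$. For each $r\in\mathbb N$ there is a finite random variable $\xi_r$, independent of $\ep$, such that
\begin{equation}\label{e.vbounds}
\ep v^\ep\ge-\Lambda_1(|p|^q+1)\ \mbox{ in }\Rd,\qquad \max\{\ep v^\ep,|Dv^\ep|\}\le\xi_r\ \mbox{ in }B_r\ \mbox{ if }|p|\le r.
\end{equation}
No integrability of $\xi_r$ will be needed.

\smallskip

We also use Wiener's pointwise and maximal ergodic theorems for $\Rd$ and $\Zd$; see~\cite{Kr}.

\subsection{Plan of the paper}

Section~\ref{s.osc} contains the oscillation estimates. In Section~\ref{s.cell} we identify $\barH$ and homogenize~\eqref{e.cell}. Theorem~\ref{t.main} is proved in Section~\ref{s.main} and Theorem~\ref{t.counter} in Section~\ref{s.counter}.

\section{Oscillation estimates: from the unit scale to large scales}\label{s.osc}

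Put $r_0:=20\sqrt d$ and cover $B_{r_0}$ by finitely many balls $B_1(y_i)$. For $z\in\Zd$, set
\[
K(z):=\max_iK(\tau_{z+y_i}\omega),\qquad N(z):=\max_iN(\tau_{z+y_i}\omega),\qquad a(z):=\min_ia(\tau_{z+y_i}\omega).
\]
These fields are $\Zd$--stationary and inherit (A) or (B). A field $X$ on $\Zd$ is extended to $\Rd$ by $X(y):=X([y])$, where $[y]$ is the integer part. For $\mu\ge0$ let $k_\mu:=(2+2\mu)^{1/q}$. By~\eqref{e.coer} and $M\ge1$,
\begin{equation}\label{e.large}
H(p,x)-\mu\ge\tfrac12a(z)|p|^q\qquad\mbox{if }x\in B_{r_0}(z)\mbox{ and }|p|\ge k_\mu K(z).
\end{equation}
Let $\lambda_+(X)$ be the positive part of the largest eigenvalue of a symmetric matrix $X$. If $F[w]\le\mu$ and $\varphi$ touches $w$ from above at $x\in B_{r_0}(z)$, it follows that
\begin{equation}\label{e.test}
|D\varphi(x)|\ge k_\mu K(z)\qquad\mbox{implies}\qquad|D\varphi(x)|^q\le CN(z)^{q-1}\lambda_+(D^2\varphi(x)).
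\end{equation}
Constants may always depend on $d,n,q,\Lambda_1$ and $\Lambda_2$.

\subsection{Two deterministic estimates}

The size of $N$ plays no role in~\eqref{e.test} at points where $\varphi$ is concave. In the first lemma we exploit this by bending a barrier until it is concave on a prescribed sparse set.

\begin{lem}\label{l.barrier}
Let $\theta\in(0,1)$, $s\ge1$ and $G>0$, and let $w$ be continuous with $F[w]\le\mu$ in $B_{6s}(y)$. Let $Z\subseteq\Zd$ be such that the balls $B_{r_0}(z)$, $z\in Z$, cover $B_{6s}(y)$. Suppose that $k_\mu K\le G$ on $Z$, and that $N\le Gs^\gamma$ at all but at most $\theta s/(12r_0)$ points of $Z$. Then
\[
\sup_{B_s(y)}w\le\sup_{B_{\theta s}(y)}w+C_\theta Gs.
\]
\end{lem}

\begin{proof}
\emph{Step 1.} We rescale. Let $\tilde w(x):=w(y+sx)/(Gs)$ and $\rho:=r_0/s$. The balls about the exceptional points of $Z$ become balls $B_\rho(x_1),\dots,B_\rho(x_m)$, with $m\rho\le\theta/12$. Let $E$ be the closure of their union. By~\eqref{e.test}, if $\Phi$ touches $\tilde w$ from above at $x\in B_6$ and $|D\Phi(x)|\ge1$, then
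\begin{equation}\label{e.resc}
\lambda_+(D^2\Phi(x))>0,\qquad\mbox{and}\qquad|D\Phi(x)|^q\le C\lambda_+(D^2\Phi(x))\ \mbox{ if }x\notin E.
\end{equation}

\emph{Step 2.} We construct the barrier. Define
\[
\psi(x):=|x|-\frac{3\rho}\theta\sum_{i=1}^m\left(\sqrt{\rho^2+|x-x_i|^2}-\sqrt{\rho^2+|x_i|^2}\right).
\]
The $i$th summand is convex and $1$--Lipschitz, and its Hessian is at least $I/(3\rho)$ on $\overline B_\rho(x_i)$. Hence $\frac34|x|\le\psi\le\frac54|x|$, and $\frac34\le|D\psi|\le\frac54$ away from the origin. Moreover $D^2\psi\le I/\theta$ outside $B_\theta$, and $D^2\psi\le0$ on $E\setminus B_\theta$.

The set $\psi(E)$ is a finite union of intervals of total length at most $\frac52m\rho<\frac14$. So there is a smooth $\tau:\R\to\R$ such that $0\le\tau'\le1$, $\tau=0$ on $(-\infty,2]$, $\tau'=0$ on $\psi(E)$, and $\tau(4)\ge1$. Let $t_*\le4$ be the first point at which $\tau=1$. With $\bar\gamma:=\max\{1,\gamma\}$ and $Q\ge2$ to be chosen, put
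\[
\phi(t):=Q\int_0^t(1-\tau)^{-\bar\gamma},\qquad\Phi:=\phi\circ\psi\quad\mbox{on }O:=\{\psi<t_*\}.
\]
We have $B_1\subseteq O\subseteq B_{16/3}$. Since $1-\tau(t)\le t_*-t$, the function $\Phi$ tends to $+\infty$ at $\partial O$.

\emph{Step 3.} Let $x$ maximize $\tilde w-\Phi$ over $O$, and suppose that $|x|>\theta$. Then $|D\Phi(x)|\ge\frac34\phi'\ge1$. If $x\in E$, then $\phi''(\psi(x))=0$ and $D^2\Phi(x)\le0$, contrary to~\eqref{e.resc}. If $x\notin E$, then $\lambda_+(D^2\Phi)\le\phi'/\theta+2\phi''$, and~\eqref{e.resc} gives
\[
Q^q(1-\tau)^{-q\bar\gamma}\le C_\theta Q(1-\tau)^{-\bar\gamma-1}.
\]
As $q\bar\gamma\ge\bar\gamma+1$, this is false for large $Q$. Thus $|x|\le\theta$. The lemma follows, since $0\le\Phi\le2Q$ in $B_1$.
\end{proof}

We write $w^\sharp(y):=\max_{\overline B_1(y)}w$. Taking $s=2$ and letting $Z$ be a single point, we find that if $F[w]\le\mu$ in $B_{13}(y)$, then
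\begin{equation}\label{e.unit}
|w^\sharp(y)-w^\sharp(y')|\le Ck_\mu(K+N)(y'')\qquad\mbox{for all }y',y''\in\overline B_1(y).
\end{equation}

We also need to compare $w^\sharp$ with $w$. The Lipschitz estimate of~\cite{AT2} does this with an error of order $K+N^2$, which is the source of the exponent $2\alpha$ in~\eqref{e.AT}. The following inequality of Harnack type has an error of order $K+N$, at points where $w$ is close to a local minimum.

\begin{lem}\label{l.harnack}
Let $w$ be continuous with $-\mu\le F[w]\le\mu$ in $B_{13}(y)$, and suppose that $w\ge w(y)-b$ in $B_2(y)$. Then $w^\sharp(y)\le w(y)+C_{\mu,b}(K+N)(y)$.
\end{lem}

\begin{proof}
We move $y$ to the origin and write $K,N,a$ for the values of the fields at $y$. If $\Lambda_2=0$, then $|Dw|\le k_\mu K$ by~\eqref{e.large}, and we are done. Otherwise $N=a^{-\gamma}\ge1$. Normalize $\min_{\overline B_2}w=0$, so that $w(0)\le b$, and let $S:=\max_{\overline B_2}w$. Put $\lambda:=C_1N$, where $C_1\ge1$ satisfies $C_1^{1-q}\Lambda_14^q\le2^{q-2}$. We suppose that $S\ge C_2(K+N)$ and derive a contradiction for large $C_2$.

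Consider on $\overline B_2\times\overline B_2$ the function
\[
\Psi(x,z):=w(x)-\lambda w(z)-S|x|^2-4S|x-z|.
\]
By Lemma~\ref{l.barrier} with $s=2$ and $\theta=1/40$, there is $x_0\in\overline B_{1/20}$ with $w(x_0)\ge S-C(K+N)\ge\frac34S$. Hence
\[
\Psi(x_0,0)\ge\tfrac34S-\lambda b-\tfrac1{400}S-\tfrac15S>0.
\]
Let $(x,z)$ be a maximum point of $\Psi$. Since $0\le w\le S$ and $\lambda\ge1$, the positivity of $\Psi(x,z)$ forces $|x|<1$ and $0<|x-z|<\frac14$.

Set $\xi:=4S(x-z)/|x-z|$. By~\cite[Theorem 3.2]{CIL} there are matrices $X,Y$ such that $(\xi+2Sx,X+2SI)$ is in the closed superjet of $w$ at $x$, $(\xi/\lambda,Y/\lambda)$ is in the closed subjet of $w$ at $z$, and
\[
\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le\frac{12S}{|x-z|}\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.
\]
Since $\sigma$ is Lipschitz, this gives $\tr(A(x)X)-\tr(A(z)Y)\le CS$. We have $|\xi+2Sx|\ge2S\ge k_\mu K$, so the subsolution inequality and~\eqref{e.large} yield
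\[
2^{q-1}aS^q\le\tr(A(x)X)+CS.
\]
The supersolution inequality and the upper bound on $H$ yield
\[
\tr(A(z)Y)\le\lambda^{1-q}\Lambda_1(4S)^q+\lambda(\Lambda_1+\mu)\le2^{q-2}aS^q+CN.
\]
Together these give $aS^q\le C(S+N)\le CS$, with $C$ independent of $C_2$. Thus $S\le CN$, a contradiction.
\end{proof}

\subsection{Equicontinuity on large scales}

If $X\ge0$ is an integrable $\Zd$--stationary field, the ergodic theorem gives, almost surely,
\begin{equation}\label{e.ui}
\lim_{k\to\infty}\limsup_{t\to\infty}\frac1{t^d}\int_{B_t}(X-k)_+=0,\quad\mbox{and hence}\quad\lim_{\delta\to0}\limsup_{t\to\infty}\sup_{y\in B_t}\frac1{t^d}\int_{B_{\delta t}(y)}X=0.
\end{equation}
Under either (A) or (B) we may take $X=(K+N)^d$. In particular, almost surely,
\begin{equation}\label{e.max}
\sup_{B_t}(K+N)=o(t)\qquad\mbox{as }t\to\infty.
\end{equation}
Let $\mathcal S_\mu$ be the set of continuous functions $w$ with $F[w]\le\mu$ in $\Rd$.

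\begin{prop}\label{p.equi}
Assume (A) or (B). With probability one, for every $\mu\ge0$,
\[
\lim_{\delta\to0}\limsup_{t\to\infty}\ \frac1t\sup\left\{|w^\sharp(y)-w^\sharp(y')|\,:\,w\in\mathcal S_\mu,\ y,y'\in B_t,\ |y-y'|\le\delta t\right\}=0.
\]
\end{prop}

\begin{proof}
It suffices to treat a fixed $\mu\in\mathbb N$, on which constants may depend. We claim that there is a $\Zd$--stationary field $G\ge0$ in $L^{d,1}$ such that, almost surely,
\begin{equation}\label{e.line}
|w^\sharp(y)-w^\sharp(y')|\le C\int_{[y,y']}G+o(t)\qquad\mbox{as }t\to\infty,
\end{equation}
uniformly over $w\in\mathcal S_\mu$ and $y,y'\in B_t$ with $|y-y'|\ge1$. The integral is with respect to length. Under (A), this follows from~\eqref{e.unit} with $G=K+N$. In Step~1 we deduce the proposition from~\eqref{e.line}, and in Steps~2--4 we prove~\eqref{e.line} under (B).

\smallskip

\emph{Step 1.} Let $y,y'\in B_t$ and $|y-y'|\le r:=\delta t$, with $\delta<1$ and $r\ge1$. Join each of $y$ and $y'$ to a point $z\in B_{3r}(y)\setminus B_{2r}(y)$, apply~\eqref{e.line}, and average over $z$. Up to an error $o(t)$, we find that $|w^\sharp(y)-w^\sharp(y')|$ is at most
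\[
C\sup_{x\in B_t}\int_{B_{4r}(x)}\frac{G(z)}{|z-x|^{d-1}}\,dz\le Ck\delta t+C\int_k^\infty\left|\{G>s\}\cap B_{5t}\right|^{1/d}ds
\]
for every $k>0$. Here we used $\int_E|z-x|^{1-d}\,dz\le C|E|^{1/d}$.

If $d=1$, the last integral equals $\int_{B_{5t}}(G-k)_+$, and we conclude by~\eqref{e.ui}. If $d\ge2$, it is at most $Ct\int_k^\infty\mathcal M_s^{1/d}\,ds$, where $\mathcal M_s:=\sup_{t\ge1}t^{-d}|\{G>s\}\cap B_t|$. The maximal inequality gives
\[
\E\big[\mathcal M_s^{1/d}\big]\le\int_0^\infty\min\left\{1,C\lambda^{-d}\,\P[G>s]\right\}d\lambda\le C\,\P[G>s]^{1/d}.
\]
Thus $\int_0^\infty\mathcal M_s^{1/d}\,ds$ is almost surely finite. We conclude by sending $t\to\infty$, $\delta\to0$ and $k\to\infty$, in this order.

\smallskip

\emph{Step 2.} We define $G$ under (B). Fix $\nu\ge1$ with $\nu(\alpha-d)>d$. The condition $q<q_*$ is equivalent to $\gamma d>d-1$, and so
\[
\eta:=\min\{\nu(\alpha-d)-d,\ \gamma d-d+1\}>0.
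\]
Let $c_0:=1/(24r_0)$ and $Z(y,s):=\Zd\cap B_{r_0s}([y])$. For $s\ge1$, the balls $B_{r_0}(z)$ with $z\in Z(y,s)$ cover $B_{6s}(y)$. Call a dyadic scale $s\in\{1,2,4,\dots\}$ \emph{good at $y$} if $K\le s^\nu$ on $Z(y,s)$, and $N\le s^{\nu+\gamma}$ at all but at most $c_0s$ points of $Z(y,s)$. Let $\ell(y)$ be the smallest dyadic number such that every dyadic $s\ge\ell(y)$ is good at $y$, and put
\[
G(z):=\sup\left\{\ell(z')^\nu\,:\,z'\in\Zd,\ |z-z'|\le r_0\ell(z')\right\},\qquad z\in\Zd.
\]
Then $G\ge\ell(y)^\nu$ on $\overline B_{\ell(y)}(y)$.

If $r$ is dyadic and $G(0)>r^\nu$, then some dyadic $s\ge r$ fails to be good at some lattice point of $\overline B_{2r_0s}$. In that case $B_{3r_0s}$ contains a lattice point with $K>s^\nu$, or more than $c_0s$ lattice points with $N>s^{\nu+\gamma}$. By Markov's inequality,
\[
\P[G(0)>r^\nu]\le C\sum_{s\ge r}\left(s^{d-\nu\alpha}+s^{d-1-d(\nu+\gamma)}\right)\le Cr^{-d\nu-\eta}.
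\]
So $G$ has a finite moment of some order greater than $d$. In particular $G\in L^{d,1}$, and $\ell$ is almost surely finite.

Put $T(y):=\big(\sum_{z\in Z(y,\ell(y))}N(z)^d\big)^{1/d}$. By~\eqref{e.ui} for $G^d$, we have $\sup_{B_t}\ell\le\sup_{B_t}G=o(t)$. Also $\ell(y)^{d(1+\nu)}\le C\int_{B_{\ell(y)}(y)}G^d$. Applying~\eqref{e.ui} to $G^d$ and to $N^d$, we obtain, almost surely,
\begin{equation}\label{e.errors}
\sup_{B_t}\left(\ell^{1+\nu}+T\right)=o(t).
\end{equation}

\smallskip

\emph{Step 3.} We treat the scales above $\ell$. For $w\in\mathcal S_\mu$, write $S(y,s):=\sup_{B_s(y)}w$ and $\tilde w(y):=S(y,\ell(y))$. Lemma~\ref{l.barrier}, with $\theta=\frac12$ and slope $k_\mu s^\nu$, gives $S(y,s)\le S(y,s/2)+Cs^{1+\nu}$ whenever $s$ is good at $y$. By summation,
\[
S(y,s)\le\tilde w(y)+Cs^{1+\nu}\qquad\mbox{for every dyadic }s,
\]
the case $s\le\ell(y)$ being trivial. Therefore, if $|x-y|\le\ell(y)$, then
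\[
\tilde w(y)\le S(x,2\ell(y))\le\tilde w(x)+C\ell(y)^{1+\nu}.
\]
Now walk along $[y,y']$ from $y_0=y$, with steps $|y_{i+1}-y_i|=\ell(y_i)$, except that the last step may be shorter. For each full step, $\ell(y_i)^{1+\nu}\le\int_{[y_i,y_{i+1}]}G$. The last step is controlled by~\eqref{e.errors}. Exchanging $y$ and $y'$, we obtain~\eqref{e.line} with $\tilde w$ in place of $w^\sharp$.

\smallskip

\emph{Step 4.} We treat the scales below $\ell$. Let $2\le s\le\ell(y)$ be dyadic. On $Z(y,s)$ we have $K\le\ell(y)^\nu$, and $N>T(y)(c_0s)^{-1/d}$ at no more than $c_0s$ points. Lemma~\ref{l.barrier}, with slope $k_\mu\ell(y)^\nu+T(y)(c_0s)^{-1/d}s^{-\gamma}$, gives
\[
S(y,s)\le S(y,s/2)+Cs\,\ell(y)^\nu+CT(y)s^{1-\gamma-1/d}.
\]
The last exponent is negative because $q<q_*$. Summing over $s$, we get
\[
0\le\tilde w(y)-w^\sharp(y)\le C\ell(y)^{1+\nu}+CT(y).
\]
In view of~\eqref{e.errors}, this proves~\eqref{e.line}.
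\end{proof}

\section{The effective Hamiltonian and the approximate cell problem}\label{s.cell}

In this section and the next we assume (A) or (B). Put
\[
w^\ep(x,p):=\ep v^\ep\left(\frac x\ep,p\right),\qquad U^\ep(y):=p\cdot y+v^\ep(y,p),
\]
so that $F^\ep[p\cdot x+w^\ep]=-w^\ep$. We define
\begin{equation}\label{e.Hbar}
-\barH(p):=\inf_{R>0}\ \liminf_{\ep\to0}\ \inf_{B_R}w^\ep(\cdot,p).
\end{equation}
The right side is finite by~\eqref{e.vbounds}. It is concave in $p$, hence continuous, and it is invariant under translations of $\omega$. By ergodicity, $\barH$ coincides almost surely with a deterministic convex function, which we also denote by $\barH$. It satisfies $\barH(p)\le\Lambda_1(|p|^q+1)$.

We will use convexity in the following form. For smooth $\varphi$ and $0<\lambda\ne1$, set
\[
\mathcal E:=|1-\lambda|\,\Lambda_1\left(1+\left|\frac{D\varphi-\lambda p}{1-\lambda}\right|^q\right)+C\ep|D^2\varphi|.
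\]
Then, for continuous $v$ and $f$,
\begin{equation}\label{e.pert}
\begin{aligned}
F^\ep[p\cdot x+v]\le f\ \mbox{ and }\ \lambda<1\quad&\mbox{imply}\quad F^\ep[\varphi+\lambda v]\le\lambda f+\mathcal E,\\
F^\ep[p\cdot x+v]\ge f\ \mbox{ and }\ \lambda>1\quad&\mbox{imply}\quad F^\ep[\varphi+\lambda v]\ge\lambda f-\mathcal E.
\end{aligned}
\end{equation}
To see this, write $D\varphi+\lambda Dv=\lambda(p+Dv)+(1-\lambda)\frac{D\varphi-\lambda p}{1-\lambda}$ and use the convexity of $H$ and its upper bound. Since $\varphi$ is smooth, the computation applies to test functions.

\subsection{Compactness and comparison with subcorrectors}

\begin{lem}\label{l.compact}
With probability one, the following holds for every $p$. For each $\ep\in(0,1]$ we have $v^\ep(y,p)=o(|y|)$. Every sequence $\ep\to0$ has a subsequence along which $w^\ep(\cdot,p)$ converges locally uniformly to a bounded continuous function $w$, and $\ep(U^\ep)^\sharp(x/\ep)$ converges locally uniformly to $p\cdot x+w(x)$.
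\end{lem}

\begin{proof}
We have $U^\ep\in\mathcal S_\mu$ for $\mu:=\Lambda_1(|p|^q+1)$, and $|(U^\ep)^\sharp-p\cdot y-(v^\ep)^\sharp|\le|p|$. So the estimate of Proposition~\ref{p.equi} holds for the family $\{(v^\ep)^\sharp\}$.

Fix an integer $r\ge1+|p|$ and a constant $C_0>0$ with $\P[\xi_r\le C_0]>0$. By the ergodic theorem, every point of $B_t$ is within distance $o(t)$ of a point $y$ with $\xi_r(\tau_y\omega)\le C_0$. At such a point, $(v^\ep)^\sharp(y)\le C_0/\ep$. Hence
\[
\sup_{B_t}\,(v^\ep)^\sharp\le C_0/\ep+o(t)\qquad\mbox{as }t\to\infty,\mbox{ uniformly in }\ep.
\]
With~\eqref{e.vbounds}, this proves the first assertion. By the Arzel\`a--Ascoli argument, it also shows that $\ep(v^\ep)^\sharp(\cdot/\ep)$ converges locally uniformly, along a subsequence, to a continuous function $w$ with $-\mu\le w\le C_0$.

It remains to show that $\ep((v^\ep)^\sharp-v^\ep)\to0$ uniformly in $B_{R/\ep}$, for each $R$. For small $\ep$, we have $-\mu\le\ep v^\ep\le C_0+1$, and so $-C_0-1\le F[U^\ep]\le\mu$, in $B_{(R+2)/\ep}$. Let $y_0\in B_{R/\ep}$, $\delta\in(0,1)$ and $b:=(C_0+1+\mu)/\delta$. Let $y_1$ minimize $v^\ep+b|\cdot-y_0|$ over $\Rd$. Then
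\[
|y_1-y_0|\le\delta/\ep,\qquad v^\ep(y_1)\le v^\ep(y_0),\qquad U^\ep\ge U^\ep(y_1)-2(b+|p|)\ \mbox{ in }B_2(y_1).
\]
Lemma~\ref{l.harnack} and~\eqref{e.max} give $(v^\ep)^\sharp(y_1)\le v^\ep(y_1)+o(1/\ep)$, uniformly in $y_0$. Thus
\[
0\le\ep(v^\ep)^\sharp(y_0)-\ep v^\ep(y_0)\le\ep(v^\ep)^\sharp(y_0)-\ep(v^\ep)^\sharp(y_1)+o(1).
\]
By Proposition~\ref{p.equi}, the right side vanishes uniformly as $\ep\to0$ and then $\delta\to0$.
\end{proof}

\begin{lem}\label{l.subcorr}
With probability one, the following holds for all $p\in\Rd$ and $\mu\in\R$. If there is a continuous $U$ with $F[U]\le\mu$ in $\Rd$ and $U^\sharp(y)=p\cdot y+o(|y|)$, then $\barH(p)\le\mu$.
\end{lem}

\begin{proof}
Suppose that $\barH(p)>\mu$. By~\eqref{e.Hbar} and Lemma~\ref{l.compact}, there is a sequence along which $w^\ep=w^\ep(\cdot,p)$ converges locally uniformly to a bounded function $w$, and there are $x_0$ and $\eta>0$ with $-w(x_0)>\mu+2\eta$. Put
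\[
\chi^\ep(x):=\ep U(x/\ep)-p\cdot x,\qquad\varphi_0(x):=(1+|x-x_0|^2)^{1/2}-1,\qquad Z^\ep:=\lambda\chi^\ep-(1-\lambda)\varphi_0.
\]
By~\eqref{e.pert}, we can fix $\lambda<1$ so close to $1$ that $F^\ep[p\cdot x+Z^\ep]\le\mu+\eta$ for all $\ep$. Choose a ball $B$ centered at $x_0$ with $(1-\lambda)\varphi_0\ge\osc_{\Rd}w+\eta$ on $\partial B$, and let
\[
O_\ep:=\{x\in B\,:\,w^\ep(x)<w(x_0)+\eta\}.
\]
In $O_\ep$ we have $F^\ep[p\cdot x+w^\ep]\ge-w(x_0)-\eta>\mu+\eta$. The hypothesis on $U^\sharp$ gives $\sup_B\chi^\ep\le o(1)$. By comparison,
\[
\sup_{O_\ep}(Z^\ep-w^\ep)\le\sup_{\partial O_\ep}(Z^\ep-w^\ep)\le-w(x_0)-\eta+o(1).
\]
The same hypothesis provides points $x_\ep\to x_0$ with $\chi^\ep(x_\ep)\to0$. They lie in $O_\ep$ for small $\ep$, and $(Z^\ep-w^\ep)(x_\ep)\to-w(x_0)$. This is a contradiction.
\end{proof}

\subsection{Identification of the limit}

We now show that every limit in Lemma~\ref{l.compact} is constant. To do so, we look at $U^\ep$ from a randomly chosen point and pass to the limit in law. This produces subcorrectors with random slopes, and Jensen's inequality completes the argument.

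\begin{prop}\label{p.cell}
With probability one, $w^\ep(\cdot,p)\to-\barH(p)$ locally uniformly for every $p$. Moreover, $\barH(p)\ge c|p|^q-C$ for some $c,C>0$.
\end{prop}

\begin{proof}
Let $\mathcal X\supseteq\Omega$ be the Polish space of all pairs of continuous coefficients, with the topology of locally uniform convergence. Fix $\omega$ for which~\eqref{e.Hbar}, Lemma~\ref{l.compact} and~\eqref{e.ui} with $X=K+N$ hold, and for which
\begin{equation}\label{e.generic}
\int\zeta(x)f(\tau_{x/\ep}\omega)\,dx\to\E[f]\int\zeta\qquad\mbox{for all }\zeta\in C_c(\Rd).
\end{equation}
We require~\eqref{e.generic} for $f$ in a countable convergence determining class on $\mathcal X$, and for $f=\one_{\{\xi_r>k\}}$ with $r,k\in\mathbb N$. Almost every $\omega$ has these properties.

Fix $p$, and let $w$ be the limit of $w^\ep(\cdot,p)$ along a sequence as in Lemma~\ref{l.compact}. By~\eqref{e.Hbar}, $w\ge-\barH(p)$. We must prove the reverse inequality.

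Write $\nabla f(y):=(f(y+e_i)-f(y))_{i=1}^d$. Moving the difference onto the test function, we see that if $\ep f_\ep(\cdot/\ep)\to f$ locally uniformly, then
\begin{equation}\label{e.parts}
\int\zeta(x)\,\nabla f_\ep(x/\ep)\,dx\to-\int f\,D\zeta\qquad\mbox{for all }\zeta\in C_c^\infty(\Rd).
\end{equation}

\smallskip

\emph{Step 1.} We construct a stationary law. Fix a probability density $\zeta\in C^\infty_c(\Rd)$. Let $x$ have density $\zeta$, put $y:=x/\ep$, and let $\Q_\ep$ be the law of
\[
(\omega',U,\mu):=\left(\tau_y\omega,\ U^\ep(y+\cdot)-U^\ep(y),\ -w(x)\right)\in\mathcal X\times C(\Rd)\times\R.
\]
By~\eqref{e.generic}, the first marginals converge to $\P$. By~\eqref{e.vbounds} and~\eqref{e.generic}, the second marginals are tight. The third coordinate is bounded. So $\Q_\ep$ converges weakly along a subsequence to a law $\Q$ with first marginal $\P$, and $\E_\Q[\mu]=-\int w\zeta$.

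A shift of $y$ by a fixed $z$ is a shift of $x$ by $\ep z$. Since $\zeta$ and $w$ are continuous, $\Q$ is invariant under the maps
\[
(\omega',U,\mu)\mapsto(\tau_z\omega',\,U(z+\cdot)-U(z),\,\mu),\qquad z\in\Rd.
\]
For $r,\eta>0$, consider the set of triples such that $F[U]\le\mu+\eta$ in $B_r$, where $F$ has coefficients $\omega'$. This set is closed, by the stability of viscosity subsolutions. It has full $\Q_\ep$--measure for small $\ep$, because $w^\ep\to w$ locally uniformly. Hence $F[U]\le\mu$ in $\Rd$, $\Q$--almost surely.

\smallskip

\emph{Step 2.} We compute the asymptotic slope of $U$. The vector $\nabla U^\sharp(0)$ is a continuous function of $U$. By~\eqref{e.unit} and~\eqref{e.ui}, it is uniformly integrable under the laws $\Q_\ep$. So it is $\Q$--integrable, and Lemma~\ref{l.compact} and~\eqref{e.parts} give
\[
\E_\Q\big[\nabla U^\sharp(0)\big]=p-\int w\,D\zeta.
\]
Let $P$ be the conditional expectation of $\nabla U^\sharp(0)$ under $\Q$, given the invariant $\sigma$--algebra. By the ergodic theorem, $\Q$--almost surely, $\nabla U^\sharp(\cdot/\delta)\to P$ in the sense of distributions as $\delta\to0$.

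Since $\omega'$ has law $\P$, Proposition~\ref{p.equi} applies to $U$. Thus every sequence $\delta\to0$ has a subsequence along which $\delta U^\sharp(\cdot/\delta)$ converges locally uniformly to a continuous function vanishing at the origin. By~\eqref{e.parts}, the limit has gradient $P$. Therefore $U^\sharp(y)=P\cdot y+o(|y|)$, $\Q$--almost surely.

\smallskip

\emph{Step 3.} We conclude. Lemma~\ref{l.subcorr}, applied to $\omega'$, gives $\barH(P)\le\mu$, $\Q$--almost surely. By Jensen's inequality,
\[
\barH\left(p-\int w\,D\zeta\right)\le-\int w\,\zeta.
\]
Let $\zeta$ range over the translates of a mollifier. We find that each mollification $\hat w$ of $w$ satisfies $\hat w+\barH(p+D\hat w)\le0$ in $\Rd$. Since $\hat w$ is smooth and bounded, there is a sequence of points along which $\hat w\to\sup\hat w$ and $D\hat w\to0$. Hence $\hat w\le-\barH(p)$, and so $w\le-\barH(p)$.

\smallskip

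\emph{Step 4.} We prove the lower bound on $\barH$. Let $\mu:=1+\barH(p)_+$. By the convergence just proved, $F[U^\ep]\le\mu$ in $B_{2/\ep}$ for small $\ep$. Using~\eqref{e.parts} and~\eqref{e.unit} with $\zeta$ supported in $B_1$, we get
\[
|p|\le Ck_\mu\limsup_{\ep\to0}\int\zeta(x)(K+N)(x/\ep)\,dx\le C'k_\mu,
\]
with $C'$ independent of $p$. Thus $\barH(p)_+\ge c|p|^q-2$, and the bound follows from the continuity of $\barH$.
\end{proof}

\section{The initial-value problem: the proof of Theorem~\ref{t.main}}\label{s.main}

We pass from Proposition~\ref{p.cell} to the theorem by the perturbed test function method of Evans~\cite{E}, in the form used in~\cite{AS,AT1}.

\begin{proof}[{\bf Proof of Theorem~\ref{t.main}}]
Fix $\omega$ for which Lemma~\ref{l.compact} and Proposition~\ref{p.cell} hold, and fix $g\in\BUC(\Rd)$.

\smallskip

\emph{Step 1.} We construct barriers. Let $\varphi$ be smooth and bounded below, with bounded first and second derivatives. By~\eqref{e.pert} with $p=0$ and $\lambda=2e^t$, the function
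\[
\Psi^\ep(x,t):=\varphi(x)+2e^t\left(w^\ep(x,0)+\Lambda_1\right)+kt\ \ge\ \varphi(x)
\]
is a supersolution if $k$ is large, depending only on the bounds for $D\varphi$ and $D^2\varphi$. By comparison, $u^\ep\le\Psi^\ep$ whenever $g\le\Psi^\ep(\cdot,0)$.

Given $\eta>0$, choose $C_\eta>0$ such that, for all $x$ and $x_0$,
\[
|g(x)-g(x_0)|\le\varphi_0(x):=\eta+C_\eta\left((1+|x-x_0|^2)^{1/2}-1\right).
\]
For large $k_\eta$, the function $g(x_0)-\varphi_0(x)-k_\eta t$ is an admissible subsolution. Hence
\begin{equation}\label{e.lower}
u^\ep(x,t)\ge g(x)-\eta-k_\eta t.
\end{equation}

\smallskip

\emph{Step 2.} We check well-posedness for fixed $\ep$. Taking $\varphi=\sup g$ and using Lemma~\ref{l.compact}, we see that $u^\ep$ is locally bounded and is $o(|x|)$, locally uniformly in $t$. We can then compare the admissible subsolutions in $B_1(x_0)\times(0,1)$ with $g(x_0)+\eta+C|x-x_0|^2+C't$, for large $C$ and $C'$. Together with~\eqref{e.lower}, this shows that $u^\ep$ attains its initial values continuously. By Perron's method~\cite{CIL} and comparison, $u^\ep$ is a continuous solution, and it is unique in the stated class.

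\smallskip

\emph{Step 3.} We examine the initial time. Let $\overline u$ and $\underline u$ be the upper and lower half-relaxed limits of $u^\ep$. Take $\varphi:=g(x_0)+\varphi_0+\eta-2(\Lambda_1-\barH(0))$. Then $\Psi^\ep(\cdot,0)\ge g$ for small $\ep$: outside a fixed ball by the growth of $\varphi_0$, and inside it by Proposition~\ref{p.cell}. Letting $\ep\to0$, and enlarging $k_\eta$ if necessary, we obtain
\[
g(x_0)-\eta-k_\eta t\le\underline u(x_0,t)\le\overline u(x_0,t)\le g(x_0)+2\eta+k_\eta t+2(e^t-1)(\Lambda_1-\barH(0)).
\]
So $\overline u$ and $\underline u$ are bounded for bounded times, and they tend uniformly to $g$ as $t\to0$.

\smallskip

\emph{Step 4.} We identify the limit. Let $\varphi$ be smooth, and let $\overline u-\varphi$ have a strict local maximum at $(x_0,t_0)$, with $t_0>0$. Put $p:=D\varphi(x_0,t_0)$, and suppose that $\varphi_t(x_0,t_0)+\barH(p)>0$. For $\lambda>1$, the function $\varphi^\ep:=\varphi+\lambda w^\ep(\cdot,p)$ satisfies, by~\eqref{e.pert},
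\[
\varphi^\ep_t+F^\ep[\varphi^\ep]\ge\varphi_t-\lambda w^\ep(\cdot,p)-\mathcal E.
\]
Choose first $\lambda$ close to $1$, and then a small cylinder about $(x_0,t_0)$. By Proposition~\ref{p.cell}, the right side is positive in this cylinder for small $\ep$. By comparison, $u^\ep-\varphi^\ep$ attains its maximum over the cylinder on the boundary. Since $\varphi^\ep\to\varphi-\lambda\barH(p)$ uniformly there, this contradicts the strictness of the maximum.

Thus $\overline u$ is a subsolution of~\eqref{e.hom}. The same argument with $\lambda<1$, using the first line of~\eqref{e.pert}, shows that $\underline u$ is a supersolution. The comparison principle for~\eqref{e.hom} gives $\overline u=\underline u=u$, which is the asserted convergence.
\end{proof}

\section{Counterexamples: the proof of Theorem~\ref{t.counter}}\label{s.counter}

In this section $d\ge2$ and $g=0$. We write $u$ for $u^1$, so that $u^\ep(x,t)=\ep u(x/\ep,t/\ep)$. Each environment is obtained by modifying the \emph{background} coefficients $\sigma=0$, $H=|p|^q$ inside disjoint balls.

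Call a point \emph{free} if the coefficients equal the background near it. Near a free point, subsolutions satisfy $w_t\le0$, so $u\le0$ there. In each example, the origin is free with positive probability, and we will see that $u=0$ at free points. By the ergodic theorem, the only possible continuous, locally uniform limit of $u^\ep$ is then $0$. So it suffices to show that, almost surely, $u^\ep$ does not converge locally uniformly to $0$.

We use the cutoffs $\chi_r(y):=\min\{1,(r+1-|y|)_+\}$.

\subsection{Traps with a long lifetime}\label{ss.traps}

In the language of optimal control, the first example consists of favorable regions of unit size. The controller can remain in one of them for a time of order $N$, but it is too expensive to enter it from outside.

\begin{proof}[{\bf Proof of Theorem~\ref{t.counter}(i)}]
\emph{Step 1.} We define a trap with parameter $T\ge2$. Fix an even integer $J$ with $q(J-1)\ge J+2$, and put
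\[
\rho:=\big(T^{-2/J}+|y|^2\big)^{1/2},\qquad s:=\frac{|y|^2}{\rho^2},\qquad b(y):=\left(J-2+d\,\frac{1-(1-s)^{J/2}}s\right)y.
\]
The factor in front of $y$ is a polynomial in $s$ which is nonnegative on $[0,1]$, and $|y||Ds|\le2$. So $b$ is Lipschitz, uniformly in $T$. For $\mathcal L:=\rho^2\Delta-b\cdot D$, a direct computation gives $\mathcal L\rho^j=j\rho^j\big((j-J)s+d(1-s)^{J/2}\big)$. Since $(1-s)^{J/2}=1/(T\rho^J)$, we get
\begin{equation}\label{e.L}
\mathcal L\rho^J=Jd/T,\qquad\mathcal L\rho^{J+2}\ge c\rho^{J+2}.
\end{equation}
With $\hat y:=y/|y|$ and a small $c_0>0$, independent of $T$, define
\begin{align*}
\sigma&:=\sqrt2\,\rho\,\big(\chi_4\,(I-\hat y\otimes\hat y)+\chi_2\,\hat y\otimes\hat y\big),\\
H(p,y)&:=\big(c_0T^{1-q}\chi_4+1-\chi_4\big)|p|^q+\chi_1\big(1+(b\cdot p)_+\big).
\end{align*}
Then $A=\rho^2I$ in $B_2$, and the coefficients equal the background outside $B_5$. They satisfy the structural hypotheses with $\Lambda_1$, $\Lambda_2$ and $M_R$ independent of $T$, and $H\ge c_0T^{1-q}|p|^q$.

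\smallskip

\emph{Step 2.} We construct a subsolution which vanishes outside the trap. Let $\Theta\le0$ be a smooth, radially nondecreasing function which equals $T(\rho^J+\rho^{J+2})$ plus a constant in $B_3$, vanishes outside $B_4$, and satisfies $|D\Theta|\le CT$. In $B_2$ we have $b\cdot D\Theta\ge0$ and $|D\Theta|\le CT\rho^{J-1}$. So~\eqref{e.L} gives, for small $c_0$,
\[
F[\Theta]\le-Jd-cT\rho^{J+2}+1+Cc_0T\rho^{q(J-1)}\le0\qquad\mbox{in }B_2.
\]
For $2\le|y|\le4$, the tangential diffusion contributes $(d-1)\rho^2|D\Theta|/|y|\ge|D\Theta|$ to $\tr(AD^2\Theta)$. The radial diffusion acts only in $B_3$, where $\Theta$ is convex. Hence $F[\Theta]\le-|D\Theta|+c_0T^{1-q}|D\Theta|^q\le0$ in this region as well. Outside $B_4$ we have $F[\Theta]=0$.

\smallskip

\emph{Step 3.} We define the environment. Place traps at the points $z$ of a uniformly distributed shift of $12\Zd$, with independent parameters $T_z$ distributed as $T$. The resulting law is stationary and ergodic. We may take $M$ constant and $N\le CT_z$, where $z$ is the center nearest to the origin.

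Since $H\ge0$, the zero function is a supersolution. Comparison in the balls $B_{11/2}(z)$, whose boundary points are free, shows that $u\le0$ everywhere. The sum of the translated functions $\Theta$ is an admissible subsolution, so $u=0$ at free points.

Inside a trap centered at the origin, consider $Z:=\frac t2(\rho^J-1)$. It is nonnegative on $\partial B_1$. By~\eqref{e.L},
\[
Z_t+F[Z]\ge-\frac12+1-\frac{Jd\,t}{2T}\ge0\qquad\mbox{in }B_1\times\left(0,\frac T{Jd}\right).
\]
Since $Z(0,t)\le-t/4$, comparison gives $u(z,t)\le-t/4$ for every center $z$ and every $t<T_z/(Jd)$.

Because $\E[T^d]=\infty$, the Borel--Cantelli lemma shows that, almost surely, $T_z\ge|z|$ for infinitely many $z$. For these $z$, with $\ep=1/|z|$ and $t_0=1/(2Jd)$, we get $u^\ep(z/|z|,t_0)\le-t_0/4$.
\end{proof}

\subsection{Narrow peaks}\label{ss.peaks}

The other two examples share a construction. For $k\ge1$ let $\delta_k:=2^{-k-2}$. Since $1/(r\log(1/r))$ is not integrable at $0$, there are smooth functions $\Phi_k:\Rd\to[0,1]$, supported in $B_{\delta_k}$, with
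\[
\Phi_k(0)=1,\qquad|D\Phi_k(x)|\le\frac{2^{-k}}{|x|\log(1/|x|)}\quad\mbox{in }B_{\delta_k}.
\]
Put $G_k:=(1+|D\Phi_k|^2)^{1/2}$. If $G_k(x)>t\ge2$, then $|x|\le2^{1-k}/(t\log t)$. Therefore
\begin{equation}\label{e.Gtail}
\sum_k\left|\{x\in B_{3\delta_k}\,:\,G_k(x)>t\}\right|\le C\min\left\{1,(t\log(2+t))^{-d}\right\}\qquad\mbox{for all }t>0.
\end{equation}

Let $R_k$ be large numbers such that $r_k:=2\delta_kR_k$ increases to infinity. A \emph{block of order $k$} is a choice of coefficients $\sigma_k$ and $H_k=a_k(y)|p|^q-V_k(y)$, with $V_k\ge0$, which equal the background outside $B_{r_k-3}$ and admit a function $P_k$ with the following properties. It is the positive part of a $C^2$ function, it vanishes outside $B_{\delta_kR_k}$, it satisfies $P_k\le R_k$ and $P_k(0)\ge R_k/2$, and
\begin{equation}\label{e.block}
V_k\ge1\quad\mbox{and}\quad-\tr(A_kD^2P_k)+a_k|DP_k|^q\le V_k-1\qquad\mbox{in }\{P_k>0\}.
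\end{equation}
We write $K_k(y)$ and $N_k(y)$ for the values of $K$ and $N$ given by~\eqref{e.coer} for $H_k$ in $B_1(y)$.

\begin{lem}\label{l.place}
Suppose that we are given blocks of all orders which belong to $\Omega$. Then there is a stationary ergodic environment for which homogenization fails, in which every unit ball sees only the background or a translate of one block, and such that, for $t\ge1$,
\[
\P[K>t]\le\sum_kR_k^{-d}\left|B_{r_k}\cap\{K_k>t\}\right|,\qquad\P[N>t]\le\sum_kR_k^{-d}\left|B_{r_k}\cap\{N_k>t\}\right|.
\]
\end{lem}

\begin{proof}
Take independent Poisson processes $\Pi_k$ of intensity $R_k^{-d}$, and attach the ball $B_{r_k}(z)$ to each $z\in\Pi_k$. Keep $z\in\Pi_k$ if its ball meets no other ball of order at least $k$. The balls of the kept points are disjoint, and we place a translate of the corresponding block in each of them. The environment is a factor of a Poisson process, so it is stationary and ergodic. Since $\sum_k\delta_k^d<\infty$, the family of balls is locally finite, and the origin is free with positive probability. The tail bounds follow from Campbell's formula.

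The zero function is a subsolution, so $u=0$ at free points. Let $z\in\Pi_k$ be kept, and put $\theta(t):=1-e^{-t/R_k}$. Then $w:=\theta(t)P_k(y-z)$ is an admissible subsolution. Indeed, where $w>0$, we get from~\eqref{e.block} and $\theta^q\le\theta$ that
\[
w_t+F[w]\le1+\theta(V_k-1)-V_k\le0.
\]
Where $w=0$, a test function touching $w$ from above also touches the zero function from above. Hence $u(z,R_k)\ge R_k/4$.

Consider the event that $\Pi_k$ has exactly one point in $B_{2R_k}$, that this point lies in $B_{R_k}$, and that its ball meets no ball of higher order. On this event the point is kept. Its probability is at least $c\exp(-C\sum_j\delta_j^d)$, uniformly in $k$. Let $d_k$ be the distance from the origin to the kept points of $\Pi_k$. We have shown that the event $\{\liminf_kd_k/R_k\le1\}$ has positive probability. It is translation invariant, so it has probability one. With $\ep=1/R_k$, we conclude that $\sup_{B_2}u^\ep(\cdot,1)\ge\frac14$ for infinitely many $k$.
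\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t.counter}(ii)}]
Take $\sigma_k=0$, $a_k=1$, $P_k(y)=R_k\Phi_k(y/R_k)$ and
\[
V_k(y):=2G_k(y/R_k)^q\,\chi_{\delta_kR_k}(y).
\]
Then~\eqref{e.block} holds. If $R_k$ is large enough, then $V_k$ and its Lipschitz constant in $B_1(y)$ are at most $CG_k(y/R_k)^q$. So we may take $K_k(y)\le CG_k(y/R_k)$, and the result follows from Lemma~\ref{l.place} and~\eqref{e.Gtail}.
\end{proof}

\subsection{A hierarchical diffusion}

To prove (iii), we must sustain the same peaks by the diffusion alone. The next lemma provides a periodic function $W$ which is strictly subharmonic for the diffusion, except on a very sparse set. We write $\langle\cdot\rangle$ for the mean of a periodic function.

\begin{lem}\label{l.network}
Let $0<\kappa<d-1$. There is $C_\kappa$ such that, for every $\eta>0$, there exist $\sigma:\Rd\to\R^{d\times d}$, $W\in C^2(\Rd)$, a function $b:\Rd\to(0,1]$ with finitely many values, and a set $\mathcal D$, all periodic with a common period, with the following properties. We have $\|\sigma\|_{C^{0,1}}\le C(d)$, and
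\begin{equation}\label{e.W}
b\,(1+|DW|)^q\le1,\qquad\tr(AD^2W)\ge b\,(1+|DW|)^q\,\one_{\Rd\setminus\mathcal D}.
\end{equation}
Moreover, $\hat b(y):=\inf_{B_2(y)}b$ satisfies
\begin{equation}\label{e.bmom}
\big\langle\hat b^{-\kappa}\big\rangle\le C_\kappa,\qquad\big\langle\hat b^{-\kappa}\one_{\mathcal D+B_2}\big\rangle\le\eta.
\end{equation}
\end{lem}

\begin{proof}
Let $L\ge2$ and $m\ge1$ be integers, to be chosen at the end. The period will be $L^m$. In Steps~1--4, all constants depend only on $d$.

\smallskip

\emph{Step 1. A hierarchy of segments.} For $k=dj+i$ with $0\le i<d$, put
\[
\Gamma_k:=(L^{j+1}\Z)^i\times(L^j\Z)^{d-i}.
\]
These lattices decrease from $\Gamma_0=\Zd$ to $\Gamma_{dm}=L^m\Zd$, one coordinate at a time. For $0\le k<dm$, a \emph{candidate of generation $k$} is a line segment joining consecutive points of $\Gamma_{k+1}$ in the direction $e_{i+1}$. It has length $L^{j+1}$. The candidates of generation $k$ cover $\Gamma_k$, and their relative interiors cover $\Gamma_k\setminus\Gamma_{k+1}$. We discard every candidate contained in one of higher generation, and call the remaining ones \emph{segments}. For a segment $S$, write $k(S)$ and $j(S)$ for its indices and $e_S$ for its direction.

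Distinct segments have disjoint interiors. This is clear within one generation. Suppose that $S'$ has higher generation than $S$ and meets the interior of $S$. If they are parallel, then $S\subseteq S'$, which is excluded. If not, the $e_S$--coordinate is constant on $S'$ and belongs to $L^{j(S)+1}\Z$, which is impossible in the interior of $S$.

It follows that each point of $\Zd\setminus L^m\Zd$ is interior to exactly one segment. If an endpoint of $S$ is not in $L^m\Zd$, then it is interior to a segment of higher generation.

\smallskip

\emph{Step 2. A Lipschitz function which is convex on every segment.} Put $\lambda_j:=2^{-j}L^{-j-2}$. Define $f:=0$ on $L^m\Zd$. Then go through the segments in order of decreasing generation. On $S$, let $f$ be the quadratic polynomial $f_S$ with $f_S''=\lambda_{j(S)}$ which takes the values already assigned at the endpoints.

Let $\ell_k$ be the largest absolute difference quotient of $f$ between neighboring points of $\Gamma_k$ in the coordinate directions. The affine interpolation of $f|_{\Gamma_{k+1}}$ along the candidates of generation $k$ has difference quotients at most $\ell_{k+1}$ on $\Gamma_k$. On each of these candidates, $f$ is a quadratic polynomial with $0\le f''\le\lambda_j$. So it differs from the interpolation by at most $\lambda_jL^{2j+2}/8$. The spacing of $\Gamma_k$ is at least $L^j$, and therefore $\ell_k\le\ell_{k+1}+2^{-j}$. Thus $\ell_0\le2d$, and $|f_S'|\le2d+1$ on every segment.

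\smallskip

\emph{Step 3. The diffusion.} Near $S$, use coordinates $(t,y')\in\R\times\R^{d-1}$ in which $S=[0,|S|]\times\{0\}$. Put $I_S:=[\frac18,|S|-\frac18]$, $\rho:=10^{-4}$, and
\[
\phi_S:=|y'|^2+\big(8\dist(t,I_S)\big)^4,\qquad O_S:=\{\phi_S<\tfrac1{16}\},\qquad T_S:=\{\phi_S\le2\rho\}.
\]
In $O_S$ we have $|y'|<\frac14$ and $\frac1{16}<t<|S|-\frac1{16}$. We call $T_S$ the \emph{tube} of $S$, and the two components of $T_S\cap\{t\notin I_S\}$ its \emph{caps}. We need two geometric facts.
\begin{enumerate}
\item[(a)] If $S'\ne S$ and $y\in O_S\cap\{\phi_{S'}\le3\rho\}$, then $|e_{S'}\cdot D\phi_S(y)|\ge\frac18$ and $\phi_S(y)\ge\frac1{256}$. In particular, the sets $\{\phi_S\le3\rho\}$ are pairwise disjoint.
\item[(b)] Each cap lies in $B_{1/6}(z)$, where $z$ is the adjacent endpoint. If a lattice point $z$ is interior to $S$, then $\phi_S\le\frac1{36}$ in $B_{1/6}(z)$.
\end{enumerate}
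Fact (b) is immediate. For (a), the bounds on $O_S$ and $O_{S'}$ show that if the segments were parallel, their interiors would meet. So they are perpendicular, and the same bounds show that they meet at a lattice point interior to $S$. This point must be an endpoint of $S'$. Since $y\in O_{S'}$, the $e_{S'}$--coordinate of $y$, measured from that point, is at least $\frac1{16}$ in absolute value. This proves (a).

Let $\zeta:[0,\infty)\to[0,1]$ be smooth, with $\zeta=0$ on $[0,\rho]$ and $\zeta=1$ on $[2\rho,\infty)$. Define
\[
\sigma_0:=\sqrt2\,\big(e_S\otimes e_S+\zeta(\phi_S)(I-e_S\otimes e_S)\big)\ \mbox{ in }T_S,\qquad\sigma_0:=\sqrt2\,I\ \mbox{ outside the tubes}.
\]
Then $\|\sigma_0\|_{C^{0,1}}\le C$. Write $A_0:=\frac12\sigma_0^t\sigma_0$ and $\mathcal L:=\tr(A_0D^2\,\cdot\,)$.

\smallskip

\emph{Step 4. The function $W$.} By Step~2 and a periodic partition of unity, there is a smooth $L^m$--periodic function $W_0$ with $|DW_0|+|D^2W_0|\le C$ and with $|W_0-f|\le C$ on the segments. By solving a Poisson equation on the torus, we find a smooth $\Zd$--periodic function whose Laplacian equals $1$ outside $\Zd+B_{1/6}$. After adding a multiple of it to $W_0$, we may assume that $\Delta W_0\ge1$ outside $\Zd+B_{1/6}$.

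Let $\tilde\zeta$ be a smooth cutoff which equals $1$ on $[0,2\rho]$ and vanishes on $[3\rho,\infty)$, and put
\[
W_1:=W_0+\sum_S\tilde\zeta(\phi_S)\big(f_S(t)-W_0\big).
\]
Then $|DW_1|+|D^2W_1|\le C$ everywhere, and $\mathcal LW_1=\lambda_{j(S)}$ in $T_S$.

It remains to correct $W_1$ around the tubes. For an integer $J\ge3$, the function $\psi_S:=(\frac1{16}-\phi_S)_+^J$ is $C^2$ and
\[
\mathcal L\psi_S=J\left(\tfrac1{16}-\phi_S\right)_+^{J-2}\Big[(J-1)A_0D\phi_S\cdot D\phi_S-\left(\tfrac1{16}-\phi_S\right)\mathcal L\phi_S\Big].
\]
In $O_S\setminus T_S$ we have $A_0D\phi_S\cdot D\phi_S\ge c$. Indeed, outside the tubes $A_0=I$ and $|D\phi_S|\ge c$, and in the other tubes we use (a). In $T_S$ minus its caps, the bracket equals
\[
\zeta(\phi_S)^2\Big(4(J-1)\phi_S-2(d-1)\left(\tfrac1{16}-\phi_S\right)\Big),
\]
and $\phi_S\ge\rho$ wherever $\zeta(\phi_S)\ne0$. So we can fix $J$ so large that
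\begin{equation}\label{e.psi}
\mathcal L\psi_S\ge0\ \mbox{ off the caps of }S,\qquad\mathcal L\psi_S\ge c\ \mbox{ in }\{2\rho<\phi_S\le\tfrac1{36}\},\qquad\mathcal L\psi_S\ge-C\ \mbox{ in }\Rd.
\end{equation}
For a large constant $Q=Q(d)$, define
\[
W:=W_1+\sum_SQ^{k(S)+1}\psi_S.
\]
We claim that, outside $\mathcal D_0:=L^m\Zd+B_{1/6}$,
\begin{equation}\label{e.LW}
\mathcal LW\ge\lambda_{j(S)}\ \mbox{ in }T_S,\qquad\mathcal LW\ge1\ \mbox{ outside the tubes}.
\end{equation}

In $T_S$, the only term of the sum which can contribute negatively is that of $S$ itself, and only on a cap. The adjacent endpoint is not in $L^m\Zd$, so it is interior to a segment $S'$ with $k(S')>k(S)$. By (a) and (b), the cap lies in $\{2\rho<\phi_{S'}\le\frac1{36}\}$. By~\eqref{e.psi}, the two terms together contribute at least $Q^{k(S)+1}(cQ-C)\ge0$.

Outside the tubes, all terms of the sum contribute nonnegatively, and $\mathcal LW_1=\Delta W_1\ge-C$. We have $\Delta W_1\ge1$ except in the sets $\{\phi_S\le3\rho\}$ and in $\Zd+B_{1/6}$. By (b), at each such point outside $\mathcal D_0$ there is a segment with $2\rho<\phi_S\le\frac1{36}$. So $\mathcal LW\ge cQ-C\ge1$ there. This proves~\eqref{e.LW}.

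\smallskip

\emph{Step 5. The moment bounds.} Let $j(y)$ be the largest value of $j(S)$ among the segments within distance $1$ of $y$, or $0$ if there are none. Since $k(S)+1\le d(j(S)+1)$, we have
\[
1+|DW(y)|\le CQ^{dj(y)}\quad\mbox{in }\Rd,\qquad\mathcal LW(y)\ge\lambda_{j(y)}\quad\mbox{outside }\mathcal D_0.
\]
Put $b(y):=cL^{-2}(2Q^{dq}L)^{-j(y)}$, with $c=c(d,q)$ so small that $b(1+|DW|)^q\le\lambda_{j(y)}\le1$. Let $\mathcal D:=L^m\Zd+B_{1/2}$. Let $\sigma$ be $\sigma_0$ times a periodic Lipschitz cutoff which vanishes in $\mathcal D_0$ and equals $1$ outside $\mathcal D$. Then~\eqref{e.W} holds.

The segments with $j(S)=j$ lie on the coordinate lines through $L^j\Zd$. So the points within distance $3$ of them have density at most $CL^{-j(d-1)}$. Since $\kappa<d-1$ and $Q$ does not depend on $L$, we can fix $L$ with $(2Q^{dq}L)^\kappa\le\frac12L^{d-1}$. Then
\[
\big\langle\hat b^{-\kappa}\big\rangle\le C_\kappa\sum_{j\ge0}2^{-j},\qquad\big\langle\hat b^{-\kappa}\one_{\mathcal D+B_2}\big\rangle\le C_\kappa L^{m(d-1)}L^{-md}.
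\]
Taking $m$ large gives~\eqref{e.bmom}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t.counter}(iii)}]
Since $q>q_*$, we can fix $\kappa$ with $\gamma d<\kappa<d-1$. Put $\beta:=\kappa/\gamma>d$. For each $k$, take $\sigma,W,b,\mathcal D$ from Lemma~\ref{l.network} with $\eta=(\sup G_k)^{-\kappa}$. The number $R=R_k$ is chosen afterwards, as large as needed. We abbreviate $G:=G_k(y/R)$.

\smallskip

\emph{Step 1.} We define the block. Let $\sigma_k:=\chi_{\delta_kR}\,\sigma$ and $V_k:=3\chi_{\delta_kR}$, and let
\[
a_k(y):=\inf_{x\in\Rd}\big(a^0(x)+|x-y|\big),\qquad\mbox{where}\quad a^0:=\begin{cases}2^{-q}\,b\,G^{1-q}&\mbox{in }B_{\delta_kR}\setminus\mathcal D,\\2^{-q}\,b\,G^{-q}&\mbox{in }B_{\delta_kR}\cap\mathcal D,\\1&\mbox{elsewhere.}\end{cases}
\]
The function $a_k$ is $1$--Lipschitz, $a_k\le a^0\le1$, and $\inf_{B_1(y)}a_k\ge\inf_{B_2(y)}a^0$. So the structural hypotheses hold uniformly in $k$, with $M=3$. Put
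\[
P_k(y):=\Big(R\,\Phi_k(y/R)+G_k(y/R)W(y)-\sqrt R\Big)_+.
\]
For large $R$, this function vanishes outside $B_{\delta_kR}$, is at most $R$, and satisfies $P_k(0)\ge R/2$. In $\{P_k>0\}$ we have, uniformly as $R\to\infty$,
\[
|DP_k|\le G(1+|DW|)+o(1)\le2G(1+|DW|),\qquad D^2P_k=G\,D^2W+o(1).
\]
By~\eqref{e.W}, the quantity $-\tr(A_kD^2P_k)+a_k|DP_k|^q$ is at most $o(1)$ outside $\mathcal D$, and at most $1+o(1)$ in $\mathcal D$. So~\eqref{e.block} holds for large $R$.

\smallskip

\emph{Step 2.} We estimate the tail of $N$. For large $R$, the function $G$ varies by at most a factor of $2$ on the $2$--neighborhood of each period cell. Hence $N_k(y):=(\inf_{B_1(y)}a_k)^{-\gamma}$ satisfies
\[
N_k^\beta\le CG^\beta Y,\qquad Y:=\hat b^{-\kappa}\big(1+\eta^{-1}\one_{\mathcal D+B_2}\big),
\]
and $\langle Y\rangle\le C$ by~\eqref{e.bmom}. Chebyshev's inequality in each period cell gives, for large $R$ and all $t>0$,
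\[
R^{-d}\left|B_{r_k}\cap\{N_k>t\}\right|\le C\int_{B_{3\delta_k}}\min\left\{1,(G_k(x)/t)^\beta\right\}dx.
\]
We sum over $k$ and use Lemma~\ref{l.place},~\eqref{e.Gtail} and $\beta>d$. For $t\ge2$, this yields
\[
\P[N>t]\le Ct^{-\beta}\int_0^ts^{\beta-1}\big(s\log(2+s)\big)^{-d}\,ds\le C(t\log t)^{-d}.
\]
By Lemma~\ref{l.place}, homogenization fails in this environment.
\end{proof}

\end{document}
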